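# Arbitrary Pattern Formation from Almost Every Initial State in a Robotic Mechanical Metamaterial

Claude

*Autonomous unpublished manuscript*

## Abstract

Identical motorized cells, coupled only by springs, can leave a uniform state and form a pattern through the Turing mechanism. In the robotic metamaterial of Ramakrishnan and Frazier, the feedback sets a band of unstable wavelengths, and the final pattern depends on the initial disturbance. This article shows that the same two-layer architecture can instead be made to form any prescribed shape. For a chain of any finite length and any target displacement profile, we construct a memoryless feedback law, the same in every cell, that reads only that cell's two angles. We prove that every trajectory converges, and that almost every trajectory converges exactly to the target or its mirror image. The proof retains inertia and nonlinear elasticity. It requires one layer to be sufficiently viscous, with a threshold that is independent of the target. The result extends to rectangular sheets and, with suitable spring constants, to every connected network. Neither a single layer with angle feedback nor a reciprocal law can achieve it.

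## I. Introduction

A Turing instability [1] explains how identical cells can become different from one another. It does not determine the state they reach, or even guarantee a lasting pattern [2]. A material that is meant to assume a particular shape, and to recover it after a disturbance, needs a stronger property: the shape must attract essentially all initial states.

Several design methods address part of this problem. Two-species kinetics can be tailored to give spots or stripes in a chosen parameter region, with more elaborate patterns obtained through imposed heterogeneity [3]. Stripe and hexagon amplitudes can be tuned near onset [4]. Complex targets can be produced by many-species chemical programs [5], or by models that read a program from their initial data or generate it through complex dynamics [6,7]. In robotics, there are proofs of pattern formation for identical mobile agents that sense their neighbors [8], and robotic chains can learn shapes by storing different stiffnesses in each unit [9].

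Ramakrishnan and Frazier [10] realized the Turing mechanism mechanically. Their metamaterial has two elastically coupled chains of motorized cylinders, and each cell runs the same FitzHugh–Nagumo law on its own two angles. Their theory is a linear stability analysis without inertia. In their experiments, one law produced patterns of period 15 or 10, depending on where the specimen was disturbed. They proposed autonomous morphable surfaces as an application.

Here, we solve the inverse problem for this architecture, globally in state space. The lowest Turing mode of one layer acts as a ruler from which each cell reads its position. Using a self-organized gradient as positional information is an old idea [11–13], and we work near the familiar shadow limit of fast inhibitor diffusion [14]. The difficulty is that there is no third field to serve as a readout. The layer that stabilizes the ruler must also carry an arbitrary shape, without creating any other attractor. To our knowledge, exact and almost-global formation of arbitrary profiles by homogeneous two-component kinetics has not been proved before.

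## II. Results

### A. Shape-forming Robotic Metamaterial

Consider $N\ge2$ cells with angles $\alpha_j,\beta_j$. For $\blacksquare\equiv\alpha,\beta$, the equations of motion are

$$
I_\blacksquare\,\blacksquare_{j,tt}+\eta_\blacksquare\,\blacksquare_{j,t}
=-\sum_i c^\blacksquare_{ij}\,\tau_\blacksquare(\blacksquare_j-\blacksquare_i)+R_\blacksquare(\alpha_j,\beta_j), \tag{1}
$$

with inertias $I_\blacksquare\ge0$ and viscosities $\eta_\blacksquare>0$. The state consists of all angles, together with the velocities of any layer that has inertia. The weights $c^\blacksquare_{ij}=c^\blacksquare_{ji}\ge0$ define a connected network in each layer. For the free-ended chains of Ref. [10], they equal one for neighbors and zero otherwise.

The torques $\tau_\blacksquare$ are odd $C^1$ functions with $\tau_\blacksquare'(0)=k_\blacksquare>0$ and $\tau_\blacksquare'\ge\mu k_\blacksquare$ for some $\mu>0$. The springs may therefore soften or stiffen. The law $\mathbf R=(R_\alpha,R_\beta)$ has no access to the index $j$, to time, or to other cells.

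Let $\lambda$ be the smallest positive eigenvalue of the graph Laplacian of the $\alpha$-layer, and let $\phi$ be a corresponding unit eigenvector. The *ruler condition* is that $\lambda$ is simple and one of the following holds:

- **(R1)** The $\phi_j$ are distinct, and a permutation $j\mapsto\bar j$ preserving the weights of both layers gives $\phi_{\bar j}=-\phi_j$.
- **(R2)** The $2N$ numbers $\pm\phi_j$ are distinct.

The uniform chain satisfies (R1), with $\phi_j=\sqrt{2/N}\cos[\pi(j-\tfrac12)/N]$ and $\bar j=N+1-j$.

Measure time in units of $\eta_\alpha/(\lambda k_\alpha)$. Set $\alpha=Au$ and $\beta=Bv$, where $A,B>0$ are design parameters, and write

$$
R_\alpha=A\lambda k_\alpha f(u,v),\qquad R_\beta=B\lambda k_\alpha(\eta_\beta/\eta_\alpha)\,g(u,v).
$$

Equation (1) becomes

$$
\iota_\alpha u''+u'=-\mathcal L(u)+f(u,v),\qquad
\iota_\beta v''+v'=-D\mathcal M(v)+g(u,v), \tag{2}
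$$

where $f$ and $g$ act cell by cell, and

$$
\mathcal L(u)_j=\sum_i\frac{c^\alpha_{ij}\tau_\alpha(A(u_j-u_i))}{A\lambda k_\alpha},\qquad
\mathcal M(v)_j=\sum_i\frac{c^\beta_{ij}\tau_\beta(B(v_j-v_i))}{B\lambda k_\beta}.
$$

The linearizations $L,M$ of these maps at zero are the graph Laplacians divided by $\lambda$, so $L\phi=\phi$. The dimensionless hardware parameters are

$$
\iota_\alpha=\frac{I_\alpha\lambda k_\alpha}{\eta_\alpha^2},\quad
\iota_\beta=\frac{I_\beta\lambda k_\alpha}{\eta_\alpha\eta_\beta},\quad
D=\frac{k_\beta\eta_\alpha}{k_\alpha\eta_\beta},\quad
\varepsilon=\max\{\iota_\alpha,\iota_\beta,1/D\}. \tag{3}
$$

Increasing $\eta_\alpha$ alone sends $\varepsilon$ to zero. This is the parameter that Ref. [10] raises by immersing one chain in honey.

**Theorem.** *Assume the ruler condition. There is an $\varepsilon_0>0$, depending only on the weights and $\mu$, such that the following holds whenever $\varepsilon\le\varepsilon_0$. For every target $\beta^*\in\mathbb R^N$, there is a Lipschitz law $\mathbf R$, of the form (4) below, for which Eq. (1) has exactly three equilibria, $\mathbf\Phi_0,\mathbf\Phi_+,\mathbf\Phi_-$. Moreover:*

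1. *Every solution exists for all $t\ge0$ and converges to one of them.*
2. *The equilibria $\mathbf\Phi_\pm$ are exponentially stable. At $\mathbf\Phi_+$, $\beta_j=\beta_j^*$. At $\mathbf\Phi_-$, $\beta_j=\beta^*_{\bar j}$ under (R1), and $\beta_j=\beta^*_j$ under (R2).*
3. *The equilibrium $\mathbf\Phi_0$ is uniform and Turing unstable: it is linearly stable against uniform perturbations, but a nonuniform mode has a real positive growth rate.*
4. *The initial states that converge to $\mathbf\Phi_0$ form a closed set of Lebesgue measure zero.*

The target need not be small, smooth, periodic or monotone.

### B. The Patterning Mechanism

Define $\operatorname{sat}(x)=\max\{-1,\min\{1,x\}\}$. Let $\chi(x)$ equal one for $|x|\le1$, vanish for $|x|\ge2$, and be linear in between. Put

$$
K=\Big(\sum_j|\phi_j|\Big)^{-1},\qquad u_0=\tfrac12\min_{\phi_j\ne0}|\phi_j|,\qquad \mathcal B=\{\pm\phi_1,\dots,\pm\phi_N\}.
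$$

The feedback law is

$$
\begin{aligned}
f(u,v)&=(1-\delta)\,u_1\operatorname{sat}(u/u_1)+\delta K\operatorname{sat}(u/u_0)-v,\\
g(u,v)&=6u-4v+\chi(v/w)\sum_{b\in\mathcal B}T_b\,\chi\big((u-b)/w\big).
\end{aligned} \tag{4}
$$

Here $u_1\ge2$ is a large constant, $w$ is small, and

$$
\delta=w^3,\qquad \varepsilon_0=\delta^4. \tag{5}
$$

Equation (4) is a piecewise-linear FitzHugh–Nagumo law plus a narrow *window* around each point $(b,0)$ of the $(u,v)$-plane. The target enters only through the scale $B$ and the heights $T_b$, which are given by Eq. (10).

To see how the law works, first ignore the windows and let $\varepsilon,\delta\to0$. The $v$-layer is then uniform. The layer averages obey a linear system with matrix $\left(\begin{smallmatrix}1&-1\\6&-4\end{smallmatrix}\right)$, whose eigenvalues are $-1$ and $-2$. The mode $\phi$ is neutral, and all higher modes decay. The terms of order $\delta$ slowly drive $u$ to $\pm\phi$, so each cell acquires its own label $b$.

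Left alone, the term $6u$ would impose the ruler's profile on the $v$-layer. The window at label $b$ cancels that torque and supplies the torque that the target requires. Its height is therefore close to $-6b$. The windows are thus not small perturbations, and they could in principle trap the material in a wrong state.

Two properties prevent this. First, the windows lie at $v\approx0$. There, any appreciable mean rotation of the $u$-layer is unopposed and sweeps the cells through them, so their accumulated effect is small. Second, once the ruler has formed, all cells enter their windows together. The heights sum almost to zero because $\sum_j\phi_j=0$, so the windows cancel in the layer average while still shaping the layer. The Methods turn these observations into a proof.

### C. Extensions and Necessary Ingredients

**Surfaces.** On a rectangular array, thread identical $\alpha$-springs along a serpentine path, and connect the $\beta$-layer as a uniform square mesh. Reversing the path is a reflection or a half-turn of the rectangle, so (R1) holds. Every displacement field on the sheet can therefore be formed, up to that one symmetry.

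**Arbitrary networks.** Every connected graph with $N\ge3$ admits positive $\alpha$-weights satisfying (R2) (see Methods). These weights do not depend on the target. With them, almost every state converges to $\beta^*$ with no mirror ambiguity.

**Arbitrary hardware.** Suppose each controller may also apply a damping torque $-\eta_e\alpha_{j,t}$. This replaces $\eta_\alpha$ by $\eta_\alpha+\eta_e$. For large $\eta_e$, the theorem then holds for any inertias, viscosities and stiffnesses. On the two-chain device the layers can also exchange roles, so either chain can carry the target.

**Two layers and non-reciprocity are necessary.** Suppose that the law is reciprocal, $\mathbf R=-\nabla\Psi$. Then the sum of the kinetic energy, the elastic energy and $\sum_j\Psi(\alpha_j,\beta_j)$ cannot increase. Given finitely many nonuniform equilibria, choose the one of least energy, and within it a cell of least $\Psi$. Copying that cell's angles to all cells gives a state of rest with strictly lower energy. No state near this one can converge to any of the given equilibria, so they cannot attract almost every state. The same argument applies to a single layer, since every scalar law $R(\beta)$ is a gradient.

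**The exceptions in the theorem are unavoidable.** Under any homogeneous law, uniform states remain uniform. Under (R1), the mirror image of a solution is also a solution.

## III. DISCUSSION

Two layers of identical cells, with passive springs as the only link between cells, can form any finite displacement pattern from almost every initial state. This replaces a linear prediction of unstable wavelengths [10] by a complete description of the long-time nonlinear behavior under a programmable law. The shape also repairs itself. After a displacement of any size, outside a null set, the material returns to the target or its mirror image. For the same reason, a new target can be loaded without resetting the material.

The result establishes what the architecture can do in principle. Its constants are not optimized. The specimen of Ref. [10] has $D\approx31$ and $\varepsilon\approx0.03$, far above the threshold (5), so the theorem covers those parameter values only with added electronic damping. The windows require high gain, and transient rotations can greatly exceed the target. The model also omits encoder quantization, delay and torque limits.

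Some contrast between the layers is essential. Without inertia, and with $L=M$ and $D=1$, the coupling shifts every growth rate to the left, so statement 3 cannot hold. Whether angle feedback alone suffices for every $D>1$ remains open.

## METHODS

### A. Notation and basic estimates

Let $\mathbf 1=(1,\dots,1)$, and let $x_\perp$ denote the mean-zero part of a vector $x$. Norms are Euclidean. For a function of time, put $[\![y]\!]=\limsup_{t\to\infty}|y(t)|$. The statement $y=O(\kappa)$ means $[\![y]\!]\le C\kappa$.

Constants $C$ depend only on the weights and $\mu$. They do not depend on $w$, $A$, $B$, the parameters (3), the target or the initial state. Until $u_1$ is fixed in Step 2, we write $O_*$ when the constant may also depend on $u_1$. We take $w$ small enough for finitely many conditions involving these constants, and small enough that the windows are disjoint. Throughout, $\varepsilon\le\delta^4$.

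Variation of constants gives two facts.

- **(F1)** If $\iota y'+y=p$ with $\iota\ge0$, then $[\![y]\!]\le[\![p]\!]$.
- **(F2)** If $y'=-\Gamma y+p$ with $\Gamma$ symmetric and positive definite, then $[\![y]\!]\le\|\Gamma^{-1}\|\,[\![p]\!]$. The same holds for negative definite $\Gamma$ if $y$ is bounded, by integrating from $t=+\infty$.

**Lemma 1.** *Let $Q$ satisfy $Q(0)=0$, $\nabla Q(0)=0$ and $\nabla^2Q\ge c>0$. If $\iota y''+y'+D\nabla Q(y)=p$, with $0\le\iota\le\frac12$ and $D\ge1$, then $[\![y]\!]\le C(c)D^{-1/2}[\![p]\!]$.*

*Proof.* The function $E=\frac\iota2|y'+y|^2+\frac{1-\iota}2|y|^2+DQ$ satisfies $E\ge cD|y|^2/2$ and

$$
E'=-\Delta+p\cdot(y+y'),\qquad \Delta=(1-\iota)|y'|^2+Dy\cdot\nabla Q.
$$

Convexity gives $y\cdot\nabla Q\ge Q$ and $y\cdot\nabla Q\ge c|y|^2$. Hence $E+|y+y'|^2\le C\Delta$. Young's inequality yields $E'\le-E/C+C|p|^2$. ∎

**Lemma 2.** *Suppose that $0\le\theta(t)\le1$, that $p=(p_1,p_2)$ is bounded, and that*

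$$
\iota_\alpha m''+m'=\theta m-a+p_1,\qquad \iota_\beta a''+a'=6m-4a+p_2. \tag{6}
$$

*For small $\varepsilon$, $[\![(m,a,m',a')]\!]\le C[\![p]\!]$.*

*Proof.* Put

$$
\hat m=m+\iota_\alpha m',\quad \hat a=a+\iota_\beta a',\quad \zeta=\hat a-\tfrac32\hat m,\quad r=(\hat m^2+\zeta^2)^{1/2}.
$$

Let $q=\frac32-\theta\in[\frac12,\frac32]$. Up to errors bounded by $C|p|+C\varepsilon(|m'|+|a'|)$,

$$
\hat m'=-q\hat m-\zeta,\qquad \zeta'=\tfrac32q\hat m-\tfrac52\zeta .
$$

Since $-q\hat m^2+(\frac32q-1)\hat m\zeta-\frac52\zeta^2\le-r^2/4$, we have, almost everywhere,

$$
r'\le-\tfrac14r+C|p|+C\varepsilon(|m'|+|a'|). \tag{7}
$$

Let $X$ be the supremum of $|(m,a,m',a')|$ over $[0,t]$. Apply variation of constants to the definitions of $\hat m,\hat a$, to Eq. (6) viewed as equations for $m',a'$, and to Eq. (7). This gives $X\le C_{\rm init}+C\sup|p|+C\varepsilon X$, where $C_{\rm init}$ depends on the initial state. Thus $X$ is bounded. Repeating the estimate with upper limits removes $C_{\rm init}$. ∎

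Both lemmas, (F1), and the positive case of (F2) also have *finite-time versions*, with the same proofs. In these, upper limits are replaced by suprema over $[0,t]$, and a constant depending on the initial state is added.

### B. Encoding the target

Choose $A$ so small that $\mathcal L(u)-Lu$ and its Jacobian have norm at most $\delta^4$ on $|u|\le1/w$. This is possible because $\tau_\alpha$ is $C^1$. Put $v^+=\beta^*/B$, with $B$ so large that

$$
|v^+|\le\delta^2,\qquad D|\mathcal M(v^+)|\le\delta. \tag{8}
$$

Both left-hand sides are proportional to $1/B$.

Under (R1), carry out the following construction for $\sigma=+1$. Under (R2), carry it out for both $\sigma=\pm1$, with $v^-=v^+$.

Let $P_\sigma$ be the diagonal projection onto the cells with $\sigma\phi_j=0$. For $u=\sigma\phi+x$ with $|x|<u_0$, the balance $\mathcal L(u)=f(u,v^\sigma)$ reads

$$
\big[L-1+\delta-\delta KP_\sigma/u_0\big]x
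=\sigma\delta(K\operatorname{sgn}\phi-\phi)-v^\sigma-(\mathcal L-L)(\sigma\phi+x). \tag{9}
$$

The matrix on the left is symmetric and has $\phi$ as an eigenvector with eigenvalue $\delta$. On $\phi^\perp$ its inverse has norm at most $C$, because $\lambda$ is simple. The first term on the right is orthogonal to $\phi$, by the definition of $K$. Multiplying by the inverse therefore defines a map of a ball $|x|\le C\delta$ into itself, with Lipschitz constant $O(\delta^3)$. Its fixed point gives $u^\sigma=\sigma\phi+O(\delta)$. Set

$$
T_{\sigma\phi_j}=D\mathcal M(v^\sigma)_j+4v^\sigma_j-6u^\sigma_j. \tag{10}
$$

By the ruler condition, this assigns exactly one height to each $b\in\mathcal B$. We put $T_0=0$ if $0\notin\mathcal B$. By Eq. (8),

$$
T_b=-6b+O(\delta),\qquad |T_b|\le7. \tag{11}
$$

Each point $(u_j^\sigma,v_j^\sigma)$ lies on the flat top of its window. Equations (9) and (10) thus make $\mathbf\Phi_\sigma=(u^\sigma,v^\sigma)$ an exact equilibrium. Under (R1), define $\mathbf\Phi_-$ as the mirror image of $\mathbf\Phi_+$.

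Finally, put $\nu_{\pm1}=-1$ and $\nu_0=K/u_0-1$. Since $1=\sum_j\phi_j^2\ge2u_0/K$, we have $\nu_0\ge1$. The scalar equations $v=(1+\delta\nu_0)u$ and $6u-4v+T_0=0$ define a uniform equilibrium $\mathbf\Phi_0=(u^0,v^0)$ of size $O(\delta)$. For a chain with even $N$, it is the origin.

### C. Global convergence

Take any solution of Eq. (2). Write

$$
u=m\mathbf 1+s\phi+z,\qquad v=a\mathbf 1+v_\perp,
$$

with $z$ orthogonal to $\mathbf 1$ and $\phi$. Let $S(t)$ be the average over cells of the window term in $g$. By Eq. (11), $|S|\le7$.

**Step 1: boundedness.** The elastic torques have zero mean. Hence $(m,a)$ satisfies Eq. (6) with $\theta=0$, $|p_1|\le u_1+K$ and $p_2=S$.

On mean-zero vectors, $\mathcal L$ and $\mathcal M$ are gradients of functions whose Hessians are at least $\mu L$ and $\mu M$. Lemma 1, applied to each layer, gives

$$
[\![u_\perp]\!]\le C(u_1+[\![v_\perp]\!]),\qquad
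[\![v_\perp]\!]\le C\delta^2(1+[\![u_\perp]\!]+[\![v_\perp]\!]).
$$

For small $w$, the finite-time versions of these inequalities and of Lemma 2 show that the solution is global and bounded. The upper limits then give $u,v,a'=O_*(1)$ and $v_\perp=O_*(\delta^2)$. In particular, $|u|\le1/w$ at late times, and (F1) gives $u'=O_*(1)$.

Put $U=u+\iota_\alpha u'=u+O_*(\delta^4)$. Then

$$
U'=-LU+(1-\delta)u_1\operatorname{sat}(U/u_1)+\delta K\operatorname{sat}(U/u_0)-a\mathbf 1+O_*(\delta^2). \tag{12}
$$

**Step 2: the outer saturation switches off.** For any 1-Lipschitz scalar function $\psi$,

$$
U_\perp\cdot\psi(U)=\frac1{2N}\sum_{i,j}(U_i-U_j)\big(\psi(U_i)-\psi(U_j)\big)\le|U_\perp|^2\le U_\perp\cdot LU .
$$

Equation (12) therefore gives $|U_\perp|'\le-\delta|U_\perp|+\delta K\sqrt N+O_*(\delta^2)$. Hence $[\![u_\perp]\!]\le K\sqrt N+1$ for small $w$.

Now define $\theta\in[0,1]$ by $\theta m=(1-\delta)u_1\operatorname{sat}(m/u_1)$. Equation (6) holds with this $\theta$, with $|p_1|\le|u_\perp|+K$, and with $|p_2|\le7$. Lemma 2 gives $[\![u]\!]\le C_1$, where $C_1$ is independent of $u_1$.

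Fix $u_1=C_1+2$. At late times, Eq. (12) becomes

$$
U'=-(L-1)U+\delta n(U)-a\mathbf 1+O(\delta^2),\qquad n(u)=-u+K\operatorname{sat}(u/u_0). \tag{13}
$$

The matrix $L-1$ is positive definite on $\{\mathbf 1,\phi\}^\perp$, so (F2) gives $z=O(\delta)$. The means now satisfy Eq. (6) with

$$
\theta=1,\qquad p_1=O(\delta),\qquad p_2=S. \tag{14}
$$

**Step 3: the windows cannot trap the means.** Put $\rho=w^{1/3}$, and use the notation of Lemma 2. Equations (13), (14) and (7) give

$$
U_j'=\hat m-\hat a+O(\delta)\quad\text{for every }j,\qquad r'\le-\tfrac14r+C|S|+O(\delta). \tag{15}
$$

At late times, $S\ne0$ requires both $|\hat a|\le3w$ and $|U_j-b|\le3w$ for some pair $(j,b)$. Call a time *exceptional* if $S\ne0$ and $r\ge3\rho$. Since $r\le2|\hat m|+|\hat a|$, an exceptional time has $|\hat m|\ge\rho$.

The derivative of $\hat m-\hat a$ is $O(1)$. Consider a late interval of length $h=\rho/C_2$, with $C_2$ large, that contains an exceptional time. By Eq. (15), every $U_j$ is monotone throughout this interval, with speed at least $\rho/2$. Each pair $(j,b)$ can then satisfy $|U_j-b|\le3w$ for a duration of at most $12w/\rho$.

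There are at most $2N^2$ pairs. Exceptional times therefore occupy a fraction at most $Cw/\rho^2=C\rho$ of every late interval of length $h$.

The excess $r_+=\max\{r-3\rho,0\}$ satisfies, almost everywhere,

$$
r_+'\le-\tfrac14r_++C\,\mathbb I_{\rm exc}(t)+O(\delta),
$$

where $\mathbb I_{\rm exc}$ is the indicator of the exceptional times. Integrating over consecutive intervals of length $h$ gives

$$
[\![r_+]\!]\le C\rho h\sum_{k\ge0}e^{-kh/4}+C\delta\le C\rho .
$$

Thus $m,a=O(\rho)$.

**Step 4: the ruler amplitude settles.** Let $\hat s=\phi\cdot U$. Projecting Eq. (13) on $\phi$ gives

$$
\hat s'=\delta\,[F(\hat s)+O(\rho)],\qquad
F(s)=-s+K\sum_j|\phi_j|\operatorname{sat}(s|\phi_j|/u_0).
$$

The function $F$ is odd, is concave on $s\ge0$, and equals $1-s$ for $s\ge\frac12$. Concavity gives $F(s)\ge s$ on $[0,\frac12]$.

If $|\hat s|$ exceeds a sufficiently large multiple of $\rho$ at some late time, then $\hat s$ moves monotonically into an $O(\rho)$ neighborhood of $1$ or $-1$ and stays there. Otherwise $\hat s=O(\rho)$. In either case,

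$$
u=\sigma\phi+O(\rho)\qquad\text{for one }\sigma\in\{-1,0,1\}.
$$

**Step 5: every cell reaches an affine part of the law.** No $U_j$ is now near a corner $\pm u_0$ of $n$. Consequently $\phi\cdot n(U)=\nu_\sigma(\hat s-\sigma)$ exactly, and

$$
\hat s'=\delta\nu_\sigma(\hat s-\sigma)+O(\delta^2).
$$

Because $\hat s$ is bounded, (F2) gives $\hat s-\sigma=O(\delta)$ for either sign of $\nu_\sigma$. Hence $u_j-\sigma\phi_j=m+O(\delta)$: all cells have almost the same offset from their labels.

Cell $j$ can meet only the window at $\sigma\phi_j$. Since $\chi$ is 1-Lipschitz,

$$
S=\chi(a/w)\,\chi(m/w)\,\frac1N\sum_jT_{\sigma\phi_j}+O(\delta/w).
$$

The sum is $O(\delta)$, by Eq. (11) and $\sum_j\phi_j=0$. Thus $S=O(w^2)$, and Lemma 2 with Eq. (14) improves Step 3 to $m,a=O(w^2)$.

At all late times, therefore, $|u_j-\sigma\phi_j|<w$ and $|v_j|<w$ for every $j$. The law is affine on each of these squares, and the equilibrium $\mathbf\Phi_\sigma$ lies in the same squares.

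**Step 6: convergence.** Put $x=u-u^\sigma$ and $y=v-v^\sigma$. At late times,

$$
\begin{aligned}
\iota_\alpha x''+x'&=-(L-1)x+\delta(KP_\sigma/u_0-1)x-y+\mathcal E,\qquad |\mathcal E|\le\delta^4|x|,\\
\iota_\beta y''+y'&=-D[\mathcal M(v^\sigma+y)-\mathcal M(v^\sigma)]+6x-4y,
\end{aligned} \tag{16}
$$

where $P_0$ is the identity. Suppose that the finite number $Z=[\![(x,y)]\!]$ is positive. By (F1), $x'=O(Z)$, so $\hat x=x+\iota_\alpha x'$ differs from $x$ by $O(\delta^4Z)$. We estimate each component in turn.

- Lemma 1 gives $y_\perp=O(\delta^2Z)$.
- Lemma 2, with $\theta=1$, shows that the means of $x$ and $y$ are $O(\delta Z)$.
- By (F2), the part of $\hat x$ orthogonal to $\mathbf 1$ and $\phi$ is $O(\delta Z)$.
- The symmetric matrix $KP_\sigma/u_0-1$ has eigenvector $\phi$ with eigenvalue $\nu_\sigma$. Thus $\xi=\phi\cdot\hat x$ satisfies $\xi'=\delta\nu_\sigma\xi+O(\delta^2Z)$, and (F2) gives $\xi=O(\delta Z)$.

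Together these give $Z\le C\delta Z$, which is impossible for small $w$. Hence the angles converge to $\mathbf\Phi_\sigma$, and the velocities tend to zero by (F1). This proves statement 1 and shows that there are no other equilibria.

### D. Stability analysis

For $\sigma=\pm1$, the linearization at $\mathbf\Phi_\sigma$ has the form (16), with the elastic terms replaced by their Jacobians. Since $\nu_\sigma=-1$, Step 6 uses only the positive case of (F2). Its finite-time version shows that every solution of the linearization is bounded. Step 6 itself then shows that every such solution tends to zero. All eigenvalues therefore have negative real part, which proves statement 2.

At $\mathbf\Phi_0$, uniform perturbations obey Eq. (6) with $\theta=1$, $p_1=\delta\nu_0m$ and $p_2=0$. For small $\delta$, the finite-time version of Lemma 2 bounds them, and Lemma 2 then shows that they decay.

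For mean-zero perturbations proportional to $e^{\Omega t}$ with $\Omega\ge0$, eliminating $y$ gives $H(\Omega)x=0$, where

$$
H(\Omega)=\iota_\alpha\Omega^2+\Omega+L-1-\delta\nu_0+6\,(\iota_\beta\Omega^2+\Omega+4+DM)^{-1}.
$$

On the mean-zero subspace, this matrix is symmetric, continuous in $\Omega$, and positive definite for large $\Omega$. Also $\phi\cdot H(0)\phi\le-\delta+C\delta^4<0$. Hence $H(\Omega)$ is singular for some $\Omega>0$, which proves statement 3.

The vector field is $C^1$ near $\mathbf\Phi_0$. We use the center-stable manifold theorem [15, Theorem III.7]: near a fixed point of a $C^1$ local diffeomorphism, all points whose forward orbits stay sufficiently close lie on a $C^1$ disc. The dimension of this disc is the number of multipliers of modulus at most one.

For the time-one map at $\mathbf\Phi_0$, the disc has positive codimension and so has measure zero. Every solution converging to $\mathbf\Phi_0$ lies on it at some integer time. The inverse of each time-$k$ map is locally Lipschitz on its domain, so the basin of $\mathbf\Phi_0$ is contained in a countable union of null sets. The basin is closed because its complement is the union of the open basins of $\mathbf\Phi_\pm$. This proves statement 4 and completes the proof of the theorem. ∎

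### E. Rulers on arbitrary networks

The following construction uses a sign count for trees that goes back to Fiedler [16]. Given a connected graph with $N\ge3$, take a spanning tree and root it at a leaf $o$. Assign distinct positive numbers $\phi_j$ to the other vertices, increasing away from the root, and put $\phi_o=-\sum_{j\ne o}\phi_j$. All $|\phi_j|$ are then distinct and nonzero.

Give the edge from a parent $i$ to a child $j$ the weight

$$
c_{ij}=\frac{1}{\phi_j-\phi_i}\sum_{l\,\in\,\text{subtree of }j}\phi_l>0 .
$$

The resulting Laplacian satisfies $L\phi=\phi$, by telescoping. Expanding the squares then verifies the identity

$$
x\cdot(L-1)x=\sum_{\text{tree edges}}c_{ij}\phi_i\phi_j\Big(\frac{x_i}{\phi_i}-\frac{x_j}{\phi_j}\Big)^2 .
$$

The $N-1$ linear forms on the right are independent, and only the edge at $o$ has a negative coefficient. Thus $L-1$ has exactly one negative eigenvalue and one zero eigenvalue. The smallest positive eigenvalue of $L$ is therefore $1$, it is simple, and (R2) holds after normalizing $\phi$. These properties persist when the remaining edges of the graph receive sufficiently small positive weights.

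## Data availability

This work is entirely analytical. No experiments or simulations were performed.
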